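\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\grad}[1]{i\partial #1\wedge\bar\partial #1}
\newcommand{\metric}{\langle\,,\,\rangle}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ricc}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\FS}{\mathrm{FS}}

\begin{document}

\title[A volume test for the complex Hessian principle]{A volume test for the Hessian maximum principle on K\"ahler manifolds}
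\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Omori's maximum principle at infinity controls the whole Hessian of a function, and is usually deduced from a lower bound on the sectional curvature. We prove that on a complete K\"ahler manifold the weak principle for the complex Hessian needs no curvature assumption: it follows from Grigor'yan's sharp volume condition for stochastic completeness. In particular, it holds when the Ricci curvature is bounded from below or the volume is finite. The proof builds a Khas'minskii potential with poles by means of the complex Monge-Amp\`ere equation. Applications concern stochastic completeness, uniqueness for Monge-Amp\`ere equations and for the K\"ahler-Ricci flow, and bounded isometric immersions. Two examples complete the picture. The poles cannot be avoided, so the classical and viscosity forms of the complex principle are not equivalent. Moreover, there is no Riemannian analogue: in each dimension $m\ge3$, Omori's principle fails on a complete manifold with positive Ricci curvature and Euclidean volume growth.
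\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec_intro}

This paper is about the amount of geometry that is needed to control the second derivatives of a function near its supremum. We begin with some terminology. All manifolds are connected. A Riemannian manifold $(X,\metric)$ satisfies the \emph{weak Hessian} (respectively, \emph{Laplacian}) \emph{principle} if each $u\in C^2(X)$ bounded from above admits a sequence $\{x_k\}$ with
\begin{equation}\label{eq_weak}
\begin{array}{ll}
\text{(Hessian)} & \quad u(x_k)>\sup_Xu-k^{-1},\qquad \nabla^2u(x_k)\le k^{-1}\metric;\\[0.15cm]
\text{(Laplacian)} & \quad u(x_k)>\sup_Xu-k^{-1},\qquad \Delta u(x_k)\le k^{-1}.
\end{array}
\end{equation}
The \emph{strong} principles also require $|\nabla u(x_k)|<k^{-1}$. They were discovered by H. Omori \cite{omori} and S.T. Yau \cite{yau}, who proved them on complete manifolds with, respectively, sectional and Ricci curvature bounded from below.

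The two lines of \eqref{eq_weak} are understood to very different degrees. S. Pigola, M. Rigoli and A.G. Setti \cite{prs_proc,prs} showed that the weak Laplacian principle is equivalent to stochastic completeness. Hence, by a theorem of A. Grigor'yan \cite[Thm. 9.1]{grigoryan}, it holds on each complete manifold whose geodesic balls $B_r$, centered at a fixed origin, satisfy
\begin{equation}\label{eq_vol}\tag{$V$}
\int^{+\infty}\frac{r\,\di r}{\log\big(2+\vol(B_r)\big)}=+\infty.
\end{equation}
Much of the usefulness of the weak principle comes from the absence of curvature in \eqref{eq_vol}, see \cite{prs,amr}.

For the Hessian, the available criteria all produce an exhaustion function whose Hessian is bounded from above. This can be done under lower bounds on the sectional curvature \cite{prs}, or under two-sided bounds on the Ricci curvature together with a control on the injectivity radius or an almost Euclidean volume condition \cite{irv,huang}. On K\"ahler manifolds, a lower bound on the bisectional curvature plays the same role for the complex Hessian \cite{caoni,liwang}. L. Mari and L.F. Pessoa \cite{mp} showed that such exhaustions, called \emph{Khas'minskii potentials}, are unavoidable when the principles are formulated for viscosity subsolutions: their existence is equivalent to the principle itself. This \emph{Ahlfors-Khas'minskii duality} covers both the real and the complex Hessian. However, it leaves open which manifolds carry the potentials. To our knowledge, no Hessian principle has been obtained from a volume condition, or even from a lower Ricci bound alone.

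We show that this is possible in K\"ahler geometry, and impossible in Riemannian geometry. Let $(X,\omega)$ be a Hermitian manifold of complex dimension $n$.

\begin{definition}\label{def_main}
We say that $(X,\omega)$ satisfies the \emph{weak complex Hessian principle} if each $u\in C^2(X)$ bounded from above admits a sequence $\{x_k\}$ with
\begin{equation}\label{eq_complex}
u(x_k)>\sup_Xu-k^{-1},\qquad \ddb u(x_k)\le k^{-1}\omega.
\end{equation}
A \emph{singular Khas'minskii potential} is an $\omega$-plurisubharmonic function $\psi:X\to[-\infty,0]$, $\psi\not\equiv-\infty$, such that $\{\psi\ge-c\}$ is compact for each $c\in\R$.
\end{definition}

Thus $\ddb\psi\ge-\omega$ and $\psi(x)\to-\infty$ as $x$ diverges, but $\psi$ may be $-\infty$ on a pluripolar set. Our main result is the following.

\begin{theorem}\label{teo_main}
Let $(X,\omega)$ be a complete K\"ahler manifold satisfying \eqref{eq_vol}. Then $X$ has a singular Khas'minskii potential, and satisfies the weak complex Hessian principle. More precisely, each $u\in C^2(X)$ bounded from above admits a sequence $\{x_k\}$ with
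\begin{equation}\label{eq_refined}
u(x_k)>\sup_Xu-k^{-1},\qquad \ddb u+k\,\grad{u}\le k^{-1}\omega\quad\text{at }x_k.
\end{equation}
If $\Delta u$ is bounded from below on some non-empty set $\{u>\gamma\}$, then also $|\nabla u(x_k)|\to0$.
\end{theorem}

The theorem applies to every complete K\"ahler manifold of finite volume. By volume comparison, it applies if $\Ricc\ge-C(1+r^2)$, $r$ being the distance from the origin, and so to all complete K\"ahler-Einstein manifolds. It also covers all complete gradient shrinking K\"ahler-Ricci solitons, whose volume growth is polynomial \cite{caozhou}.

\begin{remark}
For $n=1$ the principle is the weak Laplacian one, for which \eqref{eq_vol} is known to be sharp \cite{grigoryan}. Products with compact manifolds show that it is sharp for each $n$. The K\"ahler condition cannot be dropped, and the gradient condition cannot be added for arbitrary $u$, see Remarks \ref{rem_hermitian} and \ref{rem_gradient}.
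\end{remark}

The difficulty is that the largest eigenvalue of $\ddb u$ is a fully non-linear, degenerate operator, whereas volume growth can only be exploited through integration by parts. We therefore construct barriers $v$ by solving a Monge-Amp\`ere equation for $\omega_v=\omega+\ddb v$. The key observation is that, wherever $\omega_v^n$ is small,
\begin{equation}\label{eq_keyintro}
-\ddb v\wedge S\ge\frac12\,\omega\wedge S,\qquad\text{with}\quad S=\sum_{j=0}^{n-1}2^j\,\omega_v^j\wedge\omega^{n-1-j}.
\end{equation}
Since $S$ is closed and positive, the left-hand side is a symmetric diffusion operator applied to $-v$. We know nothing about its ellipticity ratio. However, the right-hand side is a fixed multiple of the \emph{trace} of the operator, and the mass of this trace is controlled by the volume. This is enough to run Grigor'yan's argument. Without the weights $2^j$, the form $S$ is familiar from the $C^0$ estimate in the Calabi conjecture \cite{yau_calabi}. The weights are what produces the trace in \eqref{eq_keyintro}.

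\subsection*{Stochastic completeness}
A Riemannian metric larger than a stochastically complete one may be stochastically incomplete, as Cartan-Hadamard models with rapidly diverging curvature show. In K\"ahler geometry, one metric satisfying \eqref{eq_vol} controls all larger metrics, and all those differing from it by a bounded potential.

\begin{corollary}\label{cor_stoch}
Let $(X,\omega)$ be as in Theorem \ref{teo_main}.
\begin{itemize}
\item[(i)] Let $\omega'$ be a Hermitian metric with $\omega'\ge c\,\omega+\ddb f$, for some $c>0$ and some $f\in C^\infty(X)$ bounded from below. Then $(X,\omega')$ satisfies the weak complex Hessian principle. In particular, if $\omega'$ is K\"ahler then it is stochastically complete.
\item[(ii)] There exists a pluripolar set $Z\subset X$ such that each properly immersed complex submanifold not contained in $Z$ satisfies the weak complex Hessian principle, and is therefore stochastically complete.
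\end{itemize}
\end{corollary}

In (i), $\omega'$ need not be complete. In both items, no assumption is made on the volume growth of the new metric.

\subsection*{Comparison principles at infinity}
One of the problems proposed in \cite[Sect. 1]{mp} is to obtain comparison principles at infinity for non-linear equations. For the Monge-Amp\`ere equation related to K\"ahler-Einstein metrics, uniqueness is classical under curvature bounds and among uniformly equivalent metrics \cite{chengyau}. For the Ricci flow, it is classical among complete solutions of bounded curvature \cite{chenzhu}. We obtain both under \eqref{eq_vol}.

\begin{corollary}\label{cor_unique}
Let $(X,\omega)$ be as in Theorem \ref{teo_main}.
\begin{itemize}
\item[(i)] Let $u_1,u_2\in C^2(X)$ satisfy $\omega_{u_1},\omega_{u_2}>0$ and
$e^{-u_1}\omega_{u_1}^n\ge e^{-u_2}\omega_{u_2}^n$. If $\sup_Xu_1<+\infty$ and $\inf_Xu_2>-\infty$, then $u_1\le u_2$. In particular, for any function $F$ the equation $\omega_u^n=e^{u+F}\omega^n$ has at most one bounded $C^2$ solution with $\omega_u>0$.
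\item[(ii)] There is at most one smooth K\"ahler-Ricci flow $\partial_t\omega(t)=-\Ricc(\omega(t))$ on $X\times[0,T]$ with $\omega(0)=\omega$ and with $\log(\omega(t)^n/\omega^n)$ bounded. In particular, there is at most one with bounded scalar curvature, whether or not it is complete for $t>0$.
\end{itemize}
\end{corollary}

\subsection*{Bounded immersions}
Omori introduced his principle to study isometric immersions. The next estimate is of the type considered in \cite{jk} and, for K\"ahler manifolds, in \cite{hasanis}. The usual lower bound on the curvature is replaced by \eqref{eq_vol}.

\begin{corollary}\label{cor_immersion}
Let $(X,\omega)$ be as in Theorem \ref{teo_main}. If $X$ is isometrically immersed into a ball of radius $R$ of $\R^{2n+p}$, with $p<n$, then the supremum of its holomorphic sectional curvature is at least $R^{-2}$.
\end{corollary}

\subsection*{The real Hessian}
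It is natural to ask whether \eqref{eq_vol}, or at least Yau's hypothesis on the Ricci tensor, also gives the first line of \eqref{eq_weak}. The answer is negative, even under much stronger assumptions. Recall that the curvature operator is \emph{$2$-positive} if the sum of its two smallest eigenvalues is positive. This implies $\Ricc>0$.

\begin{theorem}\label{teo_real}
For each $m\ge3$ there exist a complete, conformally flat metric $g$ on $\R^m$ and a function $u\in C^\infty(\R^m)$ bounded from above, such that
\begin{itemize}
\item[-] $g$ has $2$-positive curvature operator, and $(\R^m,g)$ is bi-Lipschitz equivalent to Euclidean space;
\item[-] the largest eigenvalue of $\nabla^2u(x_k)$ tends to $+\infty$ whenever $u(x_k)\to\sup u$.
\end{itemize}
In particular, the weak and strong Hessian principles both fail on $(\R^m,g)$.
\end{theorem}

These manifolds are also martingale incomplete, see Remark \ref{rem_martingale}.

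\subsection*{Classical vs. viscosity principles, and open problems}
Let $\lambda_n(\ddb u)$ be the largest eigenvalue of $\ddb u$ with respect to $\omega$. The viscosity counterpart of \eqref{eq_complex} is the \emph{Ahlfors property} of \cite{mp} for the inequality $\lambda_n(\ddb u)\ge1$. It requires that
$$
\sup_{\overline U}u=\sup_{\partial U}u^+
$$
for each open set $U$ with non-empty boundary and each upper semicontinuous $u$ on $\overline U$ which is bounded from above, positive somewhere, and solves the inequality in the viscosity sense at the points of $U$ where $u>0$.

The classical and viscosity forms of the weak Laplacian principle agree, and Mari and Pessoa asked whether the same is true for the real Hessian and for the strong Laplacian principle. For the complex Hessian, it is not.

\begin{theorem}\label{teo_poles}
There exists a complete K\"ahler surface $X$, with $\vol(B_r)\le Ce^{Cr^2}$, that contains a closed, stochastically incomplete complex curve $\Sigma$. Each singular Khas'minskii potential of $X$ is identically $-\infty$ on $\Sigma$. The weak complex Hessian principle holds on $X$, while the corresponding Ahlfors property fails.
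\end{theorem}

Hence the set $Z$ in Corollary \ref{cor_stoch} is necessary, and Theorem \ref{teo_main} cannot be reached through a smooth, or even finite valued, exhaustion. We do not know whether Ricci bounds remove the two limitations of Theorem \ref{teo_main}.

\begin{question}
Let $X$ be a complete K\"ahler manifold with Ricci curvature bounded from below. Does $X$ have a Khas'minskii potential without poles? Can one add $|\nabla u(x_k)|<k^{-1}$ to \eqref{eq_complex} for each $u$?
\end{question}

\section{Preliminaries}\label{sec_prelim}

\subsection{Notation}
We normalize $\omega$ so that $\omega(e,Je)=|e|^2$, and we write $\omega_v\doteq\omega+\ddb v$. For a real function $f$ we have $0\le\grad{f}\le|\nabla f|^2\omega$. If $\omega$ is K\"ahler,
\begin{equation}\label{eq_realcomplex}
\ddb f(e,Je)=\tfrac12\big[\nabla^2f(e,e)+\nabla^2f(Je,Je)\big],
\end{equation}
and the traces of $\ddb f$ and $\grad{f}$ with respect to $\omega$ are $\frac12\Delta f$ and $\frac12|\nabla f|^2$.

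Let $T$ be a smooth, closed, positive $(n-1,n-1)$-form, and set
$$
Q_T(f,h)\doteq\mathrm{Re}\big(i\partial f\wedge\bar\partial h\wedge T\big).
$$
This is a symmetric, non-negative bilinear form with values in forms of top degree. For $h$ smooth and $f$ Lipschitz with compact support, Stokes' theorem and positivity give
\begin{equation}\label{eq_parts}
\int f\,\ddb h\wedge T=-\int Q_T(f,h),\qquad Q_T(f,f)\le|\nabla f|^2\,\omega\wedge T.
\end{equation}

\subsection{Potentials with poles}
A function $\psi$ is \emph{$\omega$-plurisubharmonic} ($\omega$-psh) if it is locally the sum of a plurisubharmonic and a smooth function, and $\omega+\ddb\psi\ge0$ as a current. We use the following standard facts \cite[Ch. I]{demailly}. The class is closed under maxima, convex combinations, uniform limits, and decreasing limits other than $-\infty$. An $\omega$-psh function $\psi\not\equiv-\infty$ is upper semicontinuous and finite almost everywhere. Finally,
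\begin{equation}\label{eq_touch}
\text{if $f\in C^2$ and $\psi-f$ has a finite local maximum at $x$, then $\omega_f(x)\ge0$.}
\end{equation}

The next lemma says that poles are harmless when testing $C^2$ functions.

\begin{lemma}\label{lem_test}
Let $(X,\omega)$ be a Hermitian manifold with a singular Khas'minskii potential $\psi$. Then each $u\in C^2(X)$ bounded from above admits a sequence satisfying \eqref{eq_refined}.
\end{lemma}

\begin{proof}
Fix $k$ and set $U=\exp\{k(u-\sup_Xu)\}$. For $\eps>0$, the function $U+\eps\psi$ attains a finite maximum at some $y_\eps$, and \eqref{eq_touch} gives $\ddb U(y_\eps)\le\eps\omega$. Moreover, $U(y_\eps)\ge U(y)+\eps\psi(y)$ for each $y\in X$. Since $\{\psi>-\infty\}$ is dense and $U$ is continuous, $U(y_\eps)\to1$ as $\eps\to0$. Choose $\eps<1/2$ such that $U(y_\eps)>1/2$. From
$$
\ddb U=kU\big(\ddb u+k\,\grad{u}\big)
$$
we see that $x_k=y_\eps$ satisfies \eqref{eq_refined}.
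\end{proof}

\subsection{The Dirichlet problem}
We need the following case of a theorem of B. Guan and Q. Li. It is essential for us that no convexity is required of the boundary.

\begin{theorem}\cite[Thm. 1.1]{guanli}\label{teo_guanli}
Let $(\overline\Omega,\omega)$ be a compact K\"ahler manifold with smooth, non-empty boundary, and let $0<\Psi\in C^\infty(\R)$ be increasing. Suppose that $\underline v\in C^\infty(\overline\Omega)$ satisfies $\omega_{\underline v}>0$ and $\omega_{\underline v}^n\ge\Psi(\underline v)\omega^n$. Then there exists $v\in C^\infty(\overline\Omega)$ with
$$
\omega_v>0,\qquad\omega_v^n=\Psi(v)\omega^n,\qquad v\ge\underline v\ \text{ on }\Omega,\qquad v=\underline v\ \text{ on }\partial\Omega.
$$
\end{theorem}

\section{The volume test}\label{sec_main}

Theorem \ref{teo_main} rests on the next proposition, which provides $\omega$-psh barriers of arbitrary height.

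\begin{proposition}\label{prop_barrier}
Let $(X,\omega)$ be a complete, non-compact K\"ahler manifold satisfying \eqref{eq_vol}. For each $H>1$ there exist a smooth domain $\Omega$, with $B_1\Subset\Omega\Subset X$, and $v\in C^\infty(\overline\Omega)$ such that
\begin{equation}\label{eq_barrier}
\omega_v>0,\qquad-H\le v\le0,\qquad v=-H\ \text{ on }\partial\Omega,\qquad\int_{B_1}(-v-1)_+^2\,\omega^n\le1.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Omega\Subset X$ be a smooth domain, to be chosen in Step 4. Throughout, $C_H$ denotes constants depending only on $n$ and $H$. The constant $-H$ is a subsolution of the problem
\begin{equation}\label{eq_MA}
\omega_v^n=2^{nv}\omega^n\ \text{ on }\Omega,\qquad\omega_v>0,\qquad v=-H\ \text{ on }\partial\Omega,
\end{equation}
so Theorem \ref{teo_guanli} gives a smooth solution $v\ge-H$. At an interior maximum point we have $\omega_v\le\omega$, hence $v\le0$ on $\Omega$. It remains to prove the integral bound in \eqref{eq_barrier} for $\Omega$ large enough.

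\medskip
\noindent\textbf{Step 1: a linear inequality.}
Define
$$
S\doteq\sum_{j=0}^{n-1}2^j\,\omega_v^j\wedge\omega^{n-1-j},\qquad\di\mu\doteq\omega\wedge S\ge\omega^n.
$$
The form $S$ is closed and positive, and
\begin{align*}
-\ddb v\wedge S=(\omega-\omega_v)\wedge S&=\omega^n+\sum_{j=1}^{n-1}(2^j-2^{j-1})\,\omega_v^j\wedge\omega^{n-j}-2^{n-1}\omega_v^n\\
&=\tfrac12\,\omega\wedge S+\tfrac12\big(\omega^n-2^n\omega_v^n\big).
\end{align*}
Because of \eqref{eq_MA},
\begin{equation}\label{eq_key}
-\ddb v\wedge S\ge\tfrac12\,\di\mu\qquad\text{on }\{v\le-1\}.
\end{equation}

\medskip
\noindent\textbf{Step 2: the mass of $\mu$.}
We claim that
\begin{equation}\label{eq_mass}
\mu(B_s)\le C_H\,\vol(B_{s+n})\qquad\text{whenever }B_{s+n}\Subset\Omega.
\end{equation}
This is an inequality of Chern-Levine-Nirenberg type \cite{cln}, which we have to prove with cut-off functions that are merely Lipschitz. Fix $0\le j\le n-1$, let $T=\omega_v^j\wedge\omega^{n-1-j}$, and let $\varphi$ be Lipschitz with compact support in $\Omega$. By \eqref{eq_parts} and the Cauchy-Schwarz inequality,
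$$
\int\varphi^2e^v(\omega_v-\omega)\wedge T=-\int e^v\big[\varphi^2Q_T(v,v)+2\varphi\,Q_T(\varphi,v)\big]\le\int e^vQ_T(\varphi,\varphi).
$$
Since $e^{-H}\le e^v\le1$, we get
$$
\int\varphi^2\,\omega_v\wedge T\le e^H\int\big(\varphi^2+|\nabla\varphi|^2\big)\,\omega\wedge T.
$$
The choice $\varphi=(1-\mathrm{dist}(\cdot,B_s))_+$ yields
$$
\int_{B_s}\omega_v^{j+1}\wedge\omega^{n-j-1}\le2e^H\int_{B_{s+1}}\omega_v^j\wedge\omega^{n-j},
$$
and \eqref{eq_mass} follows by induction on $j$.

\medskip
\noindent\textbf{Step 3: passing from a ball to a larger one.}
We adapt the integrated maximum principle of \cite[Sect. 9]{grigoryan}, with the level of $v$ in the role of time. For $t\ge1$ set $z_t\doteq(-v-t)_+$. Note that $z_t\le H$, and that $z_t\equiv0$ for $t\ge H$. We claim that, if $B_{3r}\Subset\Omega$, $a\ge1$ and $\tau>0$, then
\begin{equation}\label{eq_step}
\int_{B_r}z_a^2\,\di\mu\le\int_{B_{3r}}z_{a+\tau}^2\,\di\mu+\frac{8H^2\tau}{r^2}\exp\Big\{-\frac{r^2}{16\tau}\Big\}\mu(B_{3r}).
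\end{equation}

Let $\eta$ be Lipschitz with compact support in $\Omega$. We multiply \eqref{eq_key} by $z_t\eta^2$ and use \eqref{eq_parts}. As $\di v=-\di z_t$ on $\{z_t>0\}$, we obtain
\begin{equation}\label{eq_caccio}
\frac12\int z_t\eta^2\,\di\mu\le-\int\big[\eta^2Q_S(z_t,z_t)+2z_t\eta\,Q_S(\eta,z_t)\big]\le\int z_t^2|\nabla\eta|^2\,\di\mu.
\end{equation}
Let $d=\mathrm{dist}(\cdot,B_r)$, and take $0\le\varphi\le1$ with $\varphi=1$ on $B_{2r}$, $\varphi=0$ outside $B_{3r}$ and $|\nabla\varphi|\le1/r$. For $t\in[a,a+\tau]$, define
$$
\xi\doteq-\frac{d^2}{16(t-a+\tau)},\qquad\eta\doteq\varphi e^\xi,\qquad I(t)\doteq\int z_t^2\eta^2\,\di\mu.
$$
Then $\partial_t\xi\ge4|\nabla\xi|^2$ almost everywhere. By \eqref{eq_caccio},
\begin{align*}
I'(t)&=2\int z_t^2\eta^2\,\partial_t\xi\,\di\mu-2\int z_t\eta^2\,\di\mu\\
&\ge\int z_t^2e^{2\xi}\big[2\varphi^2\partial_t\xi-8\varphi^2|\nabla\xi|^2-8|\nabla\varphi|^2\big]\di\mu\ \ge\ -8H^2\int e^{2\xi}|\nabla\varphi|^2\,\di\mu.
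\end{align*}
Outside $B_{2r}$ we have $d\ge r$, so $2\xi\le-r^2/(16\tau)$ there. We integrate over $[a,a+\tau]$. Since $\eta=1$ on $B_r$ and $\eta\le1$, this gives \eqref{eq_step}.

\medskip
\noindent\textbf{Step 4: conclusion.}
Set
$$
V(r)\doteq2+\vol(B_r),\qquad r_k\doteq3^k,\qquad\tau_k\doteq\frac{r_k^2}{16\big(k+\log V(r_{k+2})\big)}.
$$
Since $V$ is non-decreasing, \eqref{eq_vol} implies $\sum_kr_k^2/\log V(r_{k+2})=+\infty$. Furthermore,
$$
32\tau_k\ge\min\Big\{\frac{r_k^2}{k},\ \frac{r_k^2}{\log V(r_{k+2})}\Big\}\qquad\text{and}\qquad\frac{r_k^2}{k}\to+\infty.
$$
Hence $\sum_k\tau_k=+\infty$.

If $r_k\ge n$ and $B_{r_{k+2}}\Subset\Omega$, then \eqref{eq_mass} gives $\mu(B_{r_{k+1}})\le C_HV(r_{k+2})$. Thus \eqref{eq_step} becomes
\begin{equation}\label{eq_iterate}
\int_{B_{r_k}}z_a^2\,\di\mu\le\int_{B_{r_{k+1}}}z_{a+\tau_k}^2\,\di\mu+C_He^{-k}\qquad\text{for each }a\ge1.
\end{equation}
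The constant does not depend on $\Omega$, so we can make our choices in the following order. First, we fix $k_0\ge1$ with $r_{k_0}\ge n$ and $C_H\sum_{k\ge k_0}e^{-k}\le1$. Next, we fix $k_1$ with $\tau_{k_0}+\dots+\tau_{k_1}\ge H$. Finally, we take $\Omega\Supset B_{r_{k_1+2}}$. We now iterate \eqref{eq_iterate} from $k_0$ to $k_1$, starting with $a=1$. The last integral vanishes, because its level exceeds $H$. Therefore
$$
\int_{B_1}z_1^2\,\omega^n\le\int_{B_{r_{k_0}}}z_1^2\,\di\mu\le1,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_main}]
If $X$ is compact, $\psi=0$ is a potential. Otherwise we sum a sequence of barriers, as one does with extremal functions to recognize pluripolar sets, cf. \cite{gz}.

Let $\Omega_j,v_j$ be given by Proposition \ref{prop_barrier} with $H=2^j$, $j\ge1$, and extend $v_j$ by $-2^j$ outside $\Omega_j$. The extension is $\omega$-psh on $X$. Indeed, it is the uniform limit as $\eps\to0$ of the functions $\max\{v_j-\eps,-2^j\}$, which are $\omega$-psh on $\Omega_j$ and constant near $X\setminus\Omega_j$. Define
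$$
\psi\doteq\sum_{j\ge1}2^{-j}v_j.
$$
The partial sums form a decreasing sequence of non-positive $\omega$-psh functions. By \eqref{eq_barrier}, they are bounded in $L^1(B_1)$. Hence $\psi$ is $\omega$-psh and $\psi\not\equiv-\infty$. Since $\psi\le-j$ outside $\Omega_1\cup\dots\cup\Omega_j$, it is a singular Khas'minskii potential.

Lemma \ref{lem_test} now gives \eqref{eq_refined}. Taking traces, $\Delta u+k|\nabla u|^2\le2n/k$ at $x_k$, which proves the last assertion.
\end{proof}

\begin{remark}\label{rem_gradient}
Volume growth does not give the gradient condition for arbitrary $u$, even if $n=1$. The following example is in the spirit of \cite{borbely}. Take a smooth, positive, integrable function $p$ on $[1,+\infty)$, with $p\ge1$ on small intervals $I_k$ around the integers $k\ge2$. Choose a smooth $f$ with $0<f\le1$ and $(fp)'\ge f$ outside $\bigcup_kI_k$. This is possible because $f$ may drop as much as we wish inside each $I_k$. Consider a complete surface whose only end has metric $\di r^2+f(r)^2\di\theta^2$. It has at most linear volume growth. The function $u=\int_1^rp$ is bounded, and satisfies $\max\{\Delta u,|\nabla u|\}\ge1$ on the end.
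\end{remark}

\section{Geometric applications}\label{sec_appl}

In this section, $\psi$ is the potential given by Theorem \ref{teo_main}.

\begin{proof}[Proof of Corollary \ref{cor_stoch}]
In (i), the function $c\psi-f+\inf_Xf$ is a singular Khas'minskii potential for $\omega'$. In (ii), set $Z=\{\psi=-\infty\}$. The pull-back of $\psi$ to a properly immersed complex submanifold not contained in $Z$ is a singular Khas'minskii potential for the induced metric. Lemma \ref{lem_test} applies in both cases. For a K\"ahler metric, the trace of \eqref{eq_complex} gives the weak Laplacian principle, that is, stochastic completeness \cite{prs_proc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_unique}]
(i). For $\eps\in(0,1)$, the function $G=(1-\eps)u_1+\eps\psi-u_2$ attains a finite maximum at some point $x$. By \eqref{eq_touch}, $\omega_{u_2}\ge(1-\eps)\omega_{u_1}$ at $x$. The assumption then gives $(u_1-u_2)(x)\le-n\log(1-\eps)$. Hence, on $X$,
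$$
G\le G(x)\le(1-\eps)(u_1-u_2)(x)-\eps u_2(x)\le-n\log(1-\eps)-\eps\inf_Xu_2.
$$
Letting $\eps\to0$, we get $u_1\le u_2$ on the dense set $\{\psi>-\infty\}$, and thus on $X$.

\smallskip
\noindent(ii). Let $\omega_1(t),\omega_2(t)$ be two such flows. The functions $\phi_j(t)=\int_0^t\log(\omega_j(s)^n/\omega^n)\,\di s$ are bounded, and
$$
\omega_j(t)=\omega-t\,\Ricc(\omega)+\ddb\phi_j(t).
$$
Fix $\eps\in(0,1)$, and set $\delta=-2n\log(1-\eps)$ and $t'=t/(1-\eps)$. The change of time cancels the Ricci form, on which we have no bound:
\begin{equation}\label{eq_flows}
\omega_2(t)-(1-\eps)\omega_1(t')=\eps\omega+\ddb\big[\phi_2(t)-(1-\eps)\phi_1(t')\big].
\end{equation}
The function $G=(1-\eps)\phi_1(t')+\eps\psi-\phi_2(t)-\delta t$ attains a finite maximum on $X\times[0,(1-\eps)T]$. If this happened at a positive time, the form \eqref{eq_flows} would be non-negative there by \eqref{eq_touch}, and we would get
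$$
0\le\partial_tG=\log\frac{\omega_1(t')^n}{\omega_2(t)^n}-\delta\le-n\log(1-\eps)-\delta<0.
$$
So the maximum is attained at $t=0$, and $G\le0$. Letting $\eps\to0$ we obtain $\phi_1\le\phi_2$, and equality follows by symmetry. The last assertion holds since $\partial_t\log(\omega(t)^n/\omega^n)$ is a constant multiple of the scalar curvature.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_immersion}]
Let $\sigma$ be the immersion, with $|\sigma|\le R$, and let $\II$ be its second fundamental form. Take $\{x_k\}$ as in \eqref{eq_complex} for $u=|\sigma|^2/2$. The condition $\II(W,W)=0$ is a system of $p<n$ homogeneous complex quadratic equations on $T^{1,0}_{x_k}X$. It therefore has a solution $W=e-iJe$ with $|e|=1$, which means that
$$
\II(e,e)=\II(Je,Je),\qquad\II(e,Je)=0.
$$
By \eqref{eq_realcomplex},
$$
k^{-1}\ge\ddb u(e,Je)=1+\langle\II(e,e),\sigma\rangle\ge1-R\,|\II(e,e)|.
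$$
By the Gauss equation, the curvature of the plane $e\wedge Je$ is $|\II(e,e)|^2\ge(1-k^{-1})^2R^{-2}$.
\end{proof}

\section{Classical and viscosity principles differ}\label{sec_poles}

To prove Theorem \ref{teo_poles}, we start from the product of a stochastically incomplete disc with $\PP^1$. We then enlarge the metric away from one slice, so that the region where it is unchanged carries very little volume.

\begin{proof}[Proof of Theorem \ref{teo_poles}]
\textbf{Step 1: the metric.}
Let $X=\DD\times\PP^1$, with coordinates $(z,w)$, and let $\Sigma=\{w=0\}$. Set
$$
L\doteq-\log(1-|z|^2),\qquad h\doteq-\frac1{4+L},\qquad\ell\doteq\log\frac{|w|^2}{1+|w|^2}\le0,
$$
and $\omega_P=\ddb L$, $\omega_0=\ddb h$, $\omega_\FS=\ddb\log(1+|w|^2)$. Note that $\ddb\ell=-\omega_\FS$ outside $\Sigma$. From $\grad{L}=|z|^2\omega_P$ we deduce
$$
\frac{\omega_P}{2(4+L)^2}\le\omega_0\le\omega_P.
$$
As $L$ grows linearly with the distance of the Poincar\'e metric $\omega_P$, the metric $\omega_0$ is complete on $\DD$. We record the elementary formulas, valid for $t\ge0$ and $a<b$,
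\begin{equation}\label{eq_areas}
\int_{\{L<t\}}\omega_P=2\pi(e^t-1),\qquad\int_{\{\ell\le-t\}}\omega_\FS=2\pi e^{-t},\qquad\int_{\{a<\ell<b\}}\grad{\ell}\le2\pi(b-a).
\end{equation}

Fix a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,+\infty)$. Let $q=e^{-2}$, and define
$$
s_j\doteq L-j+q^j\ell\quad(j\ge1),\qquad\omega\doteq\omega_0+\omega_\FS+\ddb\sum_{j\ge1}\chi(s_j).
$$
Each $\chi(s_j)$ vanishes near $\Sigma$ and on $\{L\le j\}$, so the sum is smooth and locally finite. Expanding,
\begin{equation}\label{eq_expand}
\omega=\omega_0+\Big(1-\sum_jq^j\chi'(s_j)\Big)\omega_\FS+\sum_j\chi'(s_j)\,\omega_P+\sum_j\chi''(s_j)\,\grad{s_j}.
\end{equation}
Since $\sum_jq^j<1/2$, we have $\omega\ge\omega_0+\omega_\FS/2$. Thus $\omega$ is a complete K\"ahler metric, and it restricts to $\omega_0$ on $\Sigma$.

\medskip
\noindent\textbf{Step 2: the shape of balls.}
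Let $B_r$, $r\ge1$, be centered at $(0,0)$. By \eqref{eq_expand} and the boundedness of $\chi''$, the map $(\chi'(s_j))_{j\ge1}$ is Lipschitz from $(X,\omega)$ to the Hilbert space of square summable sequences. It vanishes at the origin. Hence, at each point of $B_r$, at most $Cr^2$ indices $k$ satisfy $s_k\ge1$.

Suppose that $s_j>0$ at a point of $B_r$. Then $q^j|\ell|<L-j$, so for $k>j$
$$
s_k>L-k-q(L-j)=(1-q)(L-j)-(k-j).
$$
Consequently, at least $(1-q)(L-j)-2$ indices satisfy $s_k\ge1$. We conclude that, setting $D=C_0r^2$ for a suitable constant $C_0$,
\begin{equation}\label{eq_indices}
s_j>0\ \text{ at a point of }B_r\qquad\Longrightarrow\qquad j\ge L-D\ \text{ at that point}.
\end{equation}

\medskip
\noindent\textbf{Step 3: the volume of balls.}
At each point, at most $L$ indices contribute to \eqref{eq_expand}. Therefore
$$
\omega\le C(1+L)\,\omega_P+\gamma,\qquad\text{where}\quad\gamma\doteq\omega_\FS+2\sum_jq^{2j}\chi''(s_j)\,\grad{\ell},
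$$
and $\omega^2\le C(1+L)\,\omega_P\wedge\gamma$. Fix $z\in\DD$ and let $E_z=B_r\cap(\{z\}\times\PP^1)$. We claim that
\begin{equation}\label{eq_fiber}
\int_{E_z}\gamma\le Cq^{L(z)-D}.
\end{equation}
The $j$-th term of the sum is supported where $\ell$ lies in an interval of length $q^{-j}$. By \eqref{eq_areas}, its integral is at most $Cq^j$, and by \eqref{eq_indices} it vanishes on $E_z$ unless $j\ge L-D$. This takes care of the sum. The bound for $\omega_\FS$ is obvious if $L\le D+1$. Otherwise, \eqref{eq_indices} gives $s_1\le0$ on $E_z$. Hence $\ell\le-(L-1)/q\le-2(L-1)$ there, and we use \eqref{eq_areas} again. This proves \eqref{eq_fiber}. Integrating over $\DD$,
$$
\vol(B_r)\le Ce^{2D}\int_0^\infty(1+t)e^{-2t}e^t\,\di t\le Ce^{2C_0r^2}.
$$
Thus \eqref{eq_vol} holds, and $X$ satisfies the weak complex Hessian principle by Theorem \ref{teo_main}.

\medskip
\noindent\textbf{Step 4: the curve $\Sigma$.}
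On $\Sigma$, the bounded function $h$ solves $\Delta h=2$, so $\Sigma$ is stochastically incomplete. If $\psi$ is a singular Khas'minskii potential of $X$, then $\psi+h$ is subharmonic or identically $-\infty$ on $\Sigma\simeq\DD$, and tends to $-\infty$ at $\partial\DD$. By the maximum principle, $\psi\equiv-\infty$ on $\Sigma$.

Finally, define $u=1+h$ on $\Sigma$ and $u=0$ elsewhere. This function is upper semicontinuous, and $\{u>0\}=\Sigma$. If $\phi\in C^2$ touches $u$ from above at $x\in\Sigma$, then $(\phi-h)|_\Sigma$ has a local minimum at $x$. Hence $\ddb\phi\ge\omega$ on $T_x\Sigma$, and $\lambda_2(\ddb\phi)\ge1$ at $x$. On the other hand, for $U=X\setminus\overline{B_1}$ we have $\sup_{\partial U}u<1=\sup_Uu$. So the Ahlfors property fails.
\end{proof}

\begin{remark}\label{rem_hermitian}
Let $(E,\omega_E)$ be a flat elliptic curve. The Hermitian metric $\omega_0+e^{-2L}\omega_E$ on $\DD\times E$ is complete and has finite volume, while the bounded function $h$ satisfies $\lambda_2(\ddb h)\equiv1$. Thus Theorem \ref{teo_main} fails for Hermitian metrics.
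\end{remark}

\section{Omori's principle and positive Ricci curvature}\label{sec_real}

We perturb a positively curved metric near a line. The conformal factor of the perturbation behaves like $-\eps r^\beta$, where $r$ is the distance from the line, and is smoothed at a scale $\rho$ that shrinks at infinity. The curvature operator stays $2$-positive if $\beta>1/2$, while our construction of $u$ requires $\beta<2/3$. We take $\beta=3/5$.

\begin{proof}[Proof of Theorem \ref{teo_real}]
Write $x=(y,z)\in\R^{m-1}\times\R$ and $r=|y|$. The symbols $D$, $|\cdot|$ and $\delta$ refer to the Euclidean derivative, norm and metric. For $\eps_0\in(0,1)$ to be chosen, define
$$
\eps(z)\doteq\frac{\eps_0}{\cosh z},\qquad\rho\doteq\eps^{100},\qquad t\doteq\sqrt{r^2+\rho^2}.
$$
Below, $c$, $C$ and the constants in $O(\cdot)$ are positive and independent of $\eps_0$. The first two derivatives of a fixed power of $\eps$ are bounded by a multiple of that power. Consequently,
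\begin{equation}\label{eq_t}
t_r=\frac rt,\qquad0\le t_{rr}\le\frac1t,\qquad|t_z|+|t_{zz}|\le C\rho,\qquad|t_{rz}|\le C.
\end{equation}
Fix a smooth cut-off $0\le\zeta\le1$ with $\zeta(r)=1$ for $r\le1$ and $\zeta(r)=0$ for $r\ge2$. Set
$$
\phi_0\doteq-\tfrac14\log(1+|x|^2),\qquad b\doteq\zeta(r)\,\eps\,t^{3/5},\qquad\phi\doteq\phi_0-b,\qquad g\doteq e^{2\phi}\delta.
$$
Since $b$ is bounded, the map $x\mapsto(1+|x|^2)^{-1/4}x$ is bi-Lipschitz from $(\R^m,g)$ onto $(\R^m,\delta)$. In particular, $g$ is complete.

\medskip
\noindent\textbf{Step 1: the curvature.}
The Schouten tensor of $g$ is
$$
A=-D^2\phi+\di\phi\otimes\di\phi-\tfrac12|D\phi|^2\delta.
$$
If $a_1\le\dots\le a_m$ are its eigenvalues with respect to $\delta$, those of the curvature operator are $e^{-2\phi}(a_j+a_k)$, $j<k$. So we have to prove that
$$
\kappa(A)\doteq2a_1+a_2+a_3>0.
$$
By the min-max characterization of $a_1$ and of $a_1+a_2+a_3$, the function $\kappa$ is superadditive on symmetric matrices. Also, $|\kappa(B)|\le4\|B\|$.

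The Schouten tensor $A_0$ of $e^{2\phi_0}\delta$ has eigenvalues
$$
\frac{4-3|x|^2}{8(1+|x|^2)^2}\quad\text{(once)},\qquad\frac{4+3|x|^2}{8(1+|x|^2)^2}\quad\text{($m-1$ times)}.
$$
Hence $\kappa(A_0)=2(1+|x|^2)^{-2}$. Since $D\phi_0$ is bounded,
\begin{equation}\label{eq_kappa}
\kappa(A)\ge\frac2{(1+|x|^2)^2}+\kappa(D^2b)-C\big(|Db|+|Db|^2\big).
\end{equation}

Suppose that $r\le1$. By \eqref{eq_t}, $|Db|+|Db_z|\le C\eps t^{-2/5}$. Up to an error of this size, $D^2b$ equals the Hessian in the $y$ variables extended by zero. The eigenvalues of the latter are $\frac35\eps t^{-7/5}$ times
$$
1-\frac{7r^2}{5t^2}\ge-\frac25,\qquad0,\qquad1\quad\text{($m-2$ times)}.
$$
As $2\cdot(-\frac25)+0+1=\frac15$, the last two terms of \eqref{eq_kappa} add up to at least
$$
\eps\Big(\frac3{25}\,t^{-7/5}-Ct^{-2/5}-Ct^{-4/5}\Big)\ge-C\eps.
$$
The same lower bound $-C\eps$ is clear for $1\le r\le2$, while $b=0$ for $r\ge2$. Since $(1+|x|^2)^2\le C\cosh z$ on $\{r\le2\}$, we can fix $\eps_0$ so small that $\kappa(A)>0$ on $\R^m$.

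\medskip
\noindent\textbf{Step 2: the function $u$.}
Define
$$
K\doteq\rho^{-2/3},\qquad u\doteq-\eps-K(t-2\rho)^2.
$$
Then $u\le-\eps<0$, with equality on $\{t=2\rho\}$. Thus $\sup u=0$, and $|z|\to+\infty$ along each maximizing sequence. Let $\Lambda$ be the largest eigenvalue of $\nabla^2u$ with respect to $g$. As $u$ and $g$ are even in $z$, it is enough to show that $\Lambda\to+\infty$ as $z\to+\infty$, uniformly on $\{u>-1\}$. By continuity, we can assume $r>0$.

Hereafter, $u>-1$ and $z$ is large. Then $|t-2\rho|<\rho^{1/3}$, so $t\le3\rho^{1/3}$ and $Kt^2\le9$. From \eqref{eq_t} and $|t-2\rho|\le t$ we get
\begin{equation}\label{eq_u}
\begin{gathered}
u_r=-2K(t-2\rho)\frac rt,\qquad u_z=\eps\tanh z+O(Kt^2),\\
u_{rr}=O(K),\qquad u_{rz}=O(Kt),\qquad u_{zz}=O(1).
\end{gathered}
\end{equation}
Since $-r\le\partial_r\phi_0\le0$, we also have
\begin{equation}\label{eq_phi}
\tfrac35\,\eps\,r\,t^{-7/5}\le-\phi_r\le2t^{-2/5},\qquad\phi_z=O(1).
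\end{equation}
The Hessian with respect to $g$ is given by
\begin{equation}\label{eq_hess}
\nabla^2u(e,e)=D^2u(e,e)-2\,\di\phi(e)\,\di u(e)+(\phi_ru_r+\phi_zu_z)|e|^2.
\end{equation}
As $g\le\delta$, it suffices to find at each point a vector $e$ with $|e|\le2$ for which \eqref{eq_hess} is large. We distinguish three cases.

\smallskip
\noindent\emph{Case $t\le3\rho/2$.} Since $m\ge3$, there is a unit vector $e$ orthogonal to $\partial_r$ and $\partial_z$. We have $D^2u(e,e)=u_r/r\ge2K/3$ and $|r\phi_r|\le2t^{3/5}\le1/2$. Thus
$$
\nabla^2u(e,e)=\frac{u_r}r\,(1+r\phi_r)+O(1)\ge\tfrac13\rho^{-2/3}-C.
$$

\smallskip
\noindent\emph{Case $t\ge3\rho$.} Here $t-2\rho\ge t/3$ and $r\ge t/2$. With $e=\partial_z$,
$$
\nabla^2u(e,e)=\phi_ru_r+O(1)\ge cK\eps\,t^{3/5}-C\ge c\,\rho^{\frac1{100}-\frac1{15}}-C.
$$

\smallskip
\noindent\emph{Case $3\rho/2\le t\le3\rho$.} Here $r\ge\rho$ and $Kt^2=O(\rho^{4/3})$. By \eqref{eq_u} and \eqref{eq_phi},
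$$
u_z\ge\frac\eps2,\qquad|u_r|+|u_{rz}|\le C\rho^{1/3},\qquad c\,\eps\rho^{-2/5}\le-\phi_r\le2\rho^{-2/5}.
$$
We tilt the direction of the axis slightly, and take $e=\partial_z+\theta\,\partial_r$ with $\theta=\rho^{3/10}$. Then
$$
\nabla^2u(e,e)=-2\theta\,\phi_ru_z+O\big(1+\theta^2K+|\phi_ru_r|\big)\ge c\,\eps^2\rho^{-\frac1{10}}-C\rho^{-\frac1{15}}=c\,\rho^{-\frac2{25}}-C\rho^{-\frac1{15}}.
$$

Since $\frac2{25}>\frac1{15}>\frac1{100}$, all three lower bounds tend to $+\infty$ as $\rho\to0$. This concludes the proof.
\end{proof}

\begin{remark}\label{rem_martingale}
The manifold $(\R^m,g)$ is not martingale complete in the sense of \cite[Ch. V]{emery}. Choose $\gamma<0$ such that $\Lambda>2$ on $\{u\ge\gamma\}$. A partition of unity gives a smooth, positive definite tensor $a$ of trace one with $\langle a,\nabla^2u\rangle\ge1$ on $\{u\ge\gamma\}$. The diffusion $Y$ generated by $\langle a,\nabla^2\,\cdot\,\rangle$ is a martingale whose quadratic variation at time $s$ is $2s$. Start it in $\{u>\gamma\}$, and let $\tau$ be the exit time from this set. If $Y$ did not explode, $u(Y_{s\wedge\tau})-s\wedge\tau$ would be a submartingale. This would give $\mathbb{E}[\tau]<+\infty$, and then $\gamma=\mathbb{E}[u(Y_\tau)]\ge u(Y_0)>\gamma$, a contradiction.
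\end{remark}

\end{document}
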